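\documentclass[11pt]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title{What becomes of the emergent Universe produced by a quantized real scalar field?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that quantizing a real scalar field leads to an emergent Universe, which is static in the infinite past and then inflates. We examine this proposal in the full semiclassical Einstein equation. The field is minimally coupled, and its mass obeys $0\le m\le\mu/12$, where the scale $\mu$ fixes the $R^2$ coupling. We prove that exactly one expanding flat Universe emerges from the Minkowski vacuum at an exponential rate, and we determine its entire history. It is given by a single convergent series with positive coefficients, it has $\dot H>0$ at all times, and it ends in a Big Rip with $\dot H\sim\frac{119}{180}H^2/\log(H/\mu)$. The coefficient in this law is independent of the mass, of Newton's constant and of $\mu$.
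\end{abstract}

\maketitle

\section{Introduction}

In the emergent scenario the scale factor tends to a constant $a_E>0$ in the infinite past, so there is no initial singularity \cite{EM}. Maity and Bakra \cite{MB} asked whether this behaviour follows from quantizing a minimally coupled real scalar field in flat FLRW space-time. They required the pair terms in the Hamiltonian to drop out and, assuming a conserved total energy, arrived at $\dot H=3H^2$. That equation has no expanding emergent solution, so they proposed an interpolating scale factor. The back-reaction of the quantized field was not solved for.

The idea that quantum effects can start the expansion from flat space goes back to Brout, Englert and Gunzig \cite{BEG}. Instabilities of flat space in semiclassical gravity were found by Horowitz \cite{Hor} and Suen \cite{Suen}. Recently Galanda, Meda, Murro, Pinamonti and Schmid \cite{GMMPS} proved linear instability for a massive scalar field, and interpreted it as a transition towards de Sitter space. A de Sitter future was also obtained by Nardone \cite{Nar} from third-order perturbation theory. Kaya \cite{Kaya}, using second-order adiabatic subtraction, found vacuum-driven Big Rips.

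For the nonlinear equation, maximal solutions are known at conformal coupling \cite{PS}. At other couplings the highest derivative enters nonlocally. There one has local existence theorems \cite{GS,MPS}, and a reduction to an ordinary differential equation for special massless states, which has been studied numerically \cite{GRS}. These results do not tell us what happens to a Universe that leaves the Minkowski vacuum.

This work answers that question for a light or massless minimally coupled field, with no truncation of the nonlocal terms. We construct the emergent solution, show that it is unique, and follow it to its end. The main tool is a positivity property of the semiclassical equation which holds at every order of nonlinearity.

\section{The quantized real scalar field and its back-reaction on FLRW space-time}

We set $\hbar=c=1$ and write $ds^2=dt^2-a^2d\vec x^{\,2}=a^2(d\eta^2-d\vec x^{\,2})$. A dot denotes $d/dt$, a prime or $\partial$ denotes $d/d\eta$, and $H=\dot a/a$. We scale the coordinates so that $a_E=1$. A smooth scale factor is called \emph{emergent} if, for some $\delta>0$, the function $\sigma=\log a$ and each of its derivatives are $O(e^{\delta\eta})$ as $\eta\to-\infty$. Put
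\begin{gather*}
h=\sigma'=aH,\qquad V=a''/a=h'+h^2,\qquad M=m^2(a^2-1),\qquad U=V-M,\\
\D=\partial-2h,\qquad S=\D V=h''-2h^3,\qquad \Sigma=\D U=S-2m^2h,\qquad If=\int_{-\infty}^{\eta}f .
\end{gather*}

The modes of $a\phi$ obey $\chi''+(\omega^2-U)\chi=0$, where $\omega^2=k^2+m^2$. We use the in-vacuum, $\chi\sim e^{-i\omega\eta}/\sqrt{2\omega}$, since particles in the static epoch would give a positive energy density at $H=0$. The function $u=2\omega|\chi|^2$ satisfies $u'''+4(\omega^2-U)u'-2U'u=0$. For $v=u-1$ this integrates to
\begin{equation}
(\partial^2+4\omega^2)v=2U+2Uv+2I(Uv'). \label{v}
\end{equation}
Let $\GG$ denote the retarded inverse of $\partial^2+4\omega^2$.

The Volterra equation for $\chi$ has a kernel bounded by $\min(\eta-\eta',1/\omega)$. Repeated integration by parts in it gives the adiabatic expansion to every order in $1/\omega$, with remainders that decay as $\eta\to-\infty$. The state is therefore adiabatic of infinite order, that is, Hadamard \cite{JS}. By dominated convergence, its subtracted mode integrals tend to their Minkowski values in the past.

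The standard renormalized expectation values \cite{BD,MPS} are, in our signature,
\begin{align}
4\pi^2a^2\langle\phi^2\rangle&=\lim_{K\to\infty}\Big[\int_0^K\frac{k^2u}{\omega}\,dk-\frac{K^2}{2}+\frac{m^2a^2-V}{2}\log\frac{2K}{\mu a}\Big]+c_0m^2a^2, \label{wick}\\
\rho-3p&=\big(m^2-\tfrac12\Box\big)\langle\phi^2\rangle-\frac{\WW}{16\pi^2a^4}+c_1m^4+c_2m^2R+c_3\Box R, \label{trace}
\end{align}
where the anomaly term is
\[
\WW=a^4\Big[\frac{R^2}{72}+\frac{R_{abcd}R^{abcd}-R_{ab}R^{ab}}{180}\Big]=\frac{V^2}{2}-\frac{h^2h'}{15}.
\]
We take $c_0=\frac12\log(\mu/m)-\frac14$, so that $\langle\phi^2\rangle$ vanishes in the Minkowski vacuum. An emergent solution then requires $c_1m^4=0$. A change of $\mu$ shifts $c_3$, and we choose the unique $\mu>0$ for which $c_3=0$. Thus $\mu$ parametrizes the arbitrary $R^2$ coupling.

Since $a^4\Box(f/a^2)=(\D f)'$, the trace of the Einstein equation becomes a pair of equations for $\sigma$ and $\Phi=-8\pi^2a^2\langle\phi^2\rangle$. This splitting is the one used in \cite{MPS}. The pair is
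\begin{align}
AU&=\Phi+2Q+\Theta, \label{E1}\\
(\D\Phi)'&=2m^2a^2\Phi+\kappa a^2V+\WW. \label{E2}
\end{align}
Equation (\ref{E1}) is (\ref{wick}) with $v$ written as $2\GG U+(v-2\GG U)$. The notation is
\begin{gather*}
A=\LL(\partial)-\sigma,\qquad Q=\int_m^\infty(v-2\GG U)\,k\,d\omega,\\
\Theta=\tfrac12(b+m^2)(a^2-1)-m^2\sigma,\qquad b=2m^2\Big(\log\frac{\mu}{m}-1\Big),
\end{gather*}
and $\LL(\partial)$ is the retarded operator that multiplies $e^{s\eta}$ by
\begin{equation}
\LL(s)=\lim_{K\to\infty}\Big[\log\frac{2K}{\mu}-\int_m^K\frac{4k\,d\omega}{s^2+4\omega^2}\Big]
=\log\frac m\mu+\sqrt{1+\frac{4m^2}{s^2}}\,\operatorname{arsinh}\frac{s}{2m}. \label{L}
\end{equation}
For $m=0$ one has $b=0$ and $\LL(s)=\log(s/\mu)$. The constant $\kappa$ combines the Einstein term with $c_2$. We write it as
\[
\kappa=12\pi/G+b+m^2/3,\qquad G>0 .
\]
Equation (\ref{herg}) below shows that $G$ is Newton's constant as measured at low frequency.

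The trace equation and energy conservation make $a^4(3H^2/8\pi G-\rho)$ constant. This quantity vanishes in the past. For emergent scale factors, (\ref{E1}) and (\ref{E2}) are therefore equivalent to the full semiclassical Einstein equation.

\paragraph{The growth rate.}
Linearizing about flat space with $\sigma\propto e^{s\eta}$ gives $\Delta(s)=0$, where
\[
\Delta(s)=(s^2-2m^2)\big[(s^2-2m^2)\LL(s)-b\big]-\kappa s^2 .
\]
For $m=0$ we have $\Delta/s^4=\log(s/\mu)-12\pi/(Gs^2)$. For $m>0$ we use $b=-2m^2\LL(0)$, the integral $\int_m^\infty k\,\omega^{-4}d\omega=1/(3m^2)$, and partial fractions. This gives
\begin{equation}
\frac{\Delta(s)}{s^4}=\LL(0)-\frac{12\pi}{Gs^2}+\int_m^\infty\Big[1-\frac{(2\omega^2+m^2)^2}{\omega^2(s^2+4\omega^2)}\Big]\frac{k\,d\omega}{\omega^2}. \label{herg}
\end{equation}
In both cases the imaginary part of $\Delta/s^4$ has the sign of $\operatorname{Im}s^2$, and $\Delta/s^4$ increases from $-\infty$ to $\infty$ on $s>0$. Hence $\Delta$ has exactly one zero $\lambda$ in $\operatorname{Re}s>0$. This zero is real and simple, and $\Delta(s)>0$ for $s>\lambda$.

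From now on we assume $0\le m\le\mu/12$. By (\ref{L}), $\LL(s)$ is increasing on $s>0$. For $m>0$ the difference $\LL(s)-\log(s/\mu)$ is positive and decreasing, and at $s=10m$ it equals $\sqrt{1.04}\,\operatorname{arsinh}5-\log10<0.06$. So $\LL(10m)<0$, and the zero of $\LL$ lies above $10m$. At that zero $\Delta<0$, so $\lambda$ is larger still. We conclude, for $m=0$ as well, that
\begin{equation}
s>10m,\qquad \LL(s)>0,\qquad 0\le\LL(s)-\log(s/\mu)\le0.06\qquad\text{for all }s\ge\lambda. \label{Lb}
\end{equation}

\paragraph{A second form of the equation.}
Let $w=\D v$. Applying $\D$ to (\ref{E1}) before removing the cutoff $K$ gives
\begin{equation}
A\Sigma=\D\Phi+hU+P+(b+2m^2\sigma)h,\qquad P=2\int_m^\infty(w-2\GG\Sigma)\,k\,d\omega. \label{E3}
\end{equation}
To find an equation for $w$ we use the factorization $\partial^3-4V\partial-2V'=(\partial+2h)\partial(\partial-2h)$, familiar from the Miura transformation \cite{Miura}. It turns (\ref{v}) into
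\[
w'+2I(hw')+4\omega^2v=2U-4Mv+2I(M'v).
\]
Applying $\D$ and using $M'=2m^2a^2h$, we obtain two equivalent forms:
\begin{align}
(\partial^2+4\omega^2)w&=2\Sigma+4hI(hw')-4Mw-2M'v-4hI(M'v) \label{w1}\\
&=2\Sigma-4(Mv)'+4hI\big[h(w'+4m^2a^2v)+(m^2a^2+2M)v'\big]. \label{w2}
\end{align}
We also need their massless counterparts on the same scale factor:
\begin{equation}
(\partial^2+4\omega^2)\bar w=2S+4hI(h\bar w'),\qquad \bar P=2\int_0^\infty(\bar w-2\GG S)\,\omega\,d\omega. \label{wbar}
\end{equation}

\section{The emergent solution and its complete evolution}

\begin{theorem}
Let $G>0$, $\mu>0$ and $0\le m\le\mu/12$. Up to a translation of time and a rescaling of the comoving coordinates, the semiclassical Einstein equation in the in-vacuum has exactly one maximal emergent solution that expands in the remote past. It has the following properties.
\begin{enumerate}
\item[(i)] On its whole interval of existence $-\infty<\eta<\eta_*$,
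\begin{equation}
\log a=\sum_{n\ge1}\sigma_ne^{n\lambda\eta},\qquad\sigma_1=1,\quad\sigma_n>0. \label{series}
\end{equation}
\item[(ii)] At all times $H>0$ and $\dot H>0$.
\item[(iii)] Both $a$ and $H$ diverge at a finite cosmic time $t_*$. As $t\to t_*$, with $\Lambda=\log\frac{1}{\mu(t_*-t)}$,
\begin{equation}
\dot H\sim\frac{119}{180}\,\frac{H^2}{\log(H/\mu)},\qquad
H\sim\frac{180}{119}\,\frac{\Lambda}{t_*-t},\qquad
\log a\sim\frac{90}{119}\,\Lambda^2. \label{rip}
\end{equation}
\end{enumerate}
\end{theorem}

The proof takes six steps.

\paragraph{Step 1: the formal series.}
Set $z=e^{\lambda\eta}$, $s_n=n\lambda$ and $\LL_n=\LL(s_n)$. We expand every quantity in powers of $z$, as is done for exponential potentials in scattering theory \cite{Gas}. The operators $\partial$, $I$, $\LL$ and $\GG$ multiply $z^n$ by the positive numbers $s_n$, $1/s_n$, $\LL_n$ and $(s_n^2+4\omega^2)^{-1}$.

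Equation (\ref{v}) determines $v$ recursively. Each coefficient of $v-2\GG U$ is $O(\omega^{-4})$, so the integral defining $Q$ converges at each order. Eliminating $\Phi$ from (\ref{E1}) and (\ref{E2}) expresses $\Delta(s_n)\sigma_n$ as a polynomial in $\sigma_1,\dots,\sigma_{n-1}$. Since $\Delta(s_n)>0$ for $n\ge2$, there is a unique formal solution with $\sigma_1=1$. The root $\lambda$ and each $\sigma_n$ are continuous in $m\in[0,\mu/12]$.

We write $f\succeq g$ if every coefficient of $f-g$ is nonnegative. For $f,g\succeq0$, where $g$ has no constant term,
\begin{equation}
I(fg')\preceq fg,\qquad f\,Ag\preceq A(fg). \label{elem}
\end{equation}
The second inequality holds because $\LL_n$ increases with $n$. If $\sigma\succeq0$, then $(a^2h)'=a^2(h'+2h^2)$ and $V^2\succeq2h^2h'$ give
\begin{equation}
I(a^2V)\preceq a^2h,\qquad \tfrac7{15}V^2\preceq\WW\preceq\tfrac12V^2. \label{elem2}
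\end{equation}
In that case $\Theta\succeq0$ too.

\paragraph{Step 2: bounds on the modes.}
Suppose that, through some order in $z$,
\begin{equation}
\sigma\succeq0,\qquad S\succeq20\,m^2a^2h. \label{hyp}
\end{equation}
All inequalities in this step hold through the same order. Since $h''\succeq S\succeq10M'$, we have
\begin{equation}
M\preceq\tfrac1{10}h',\qquad \tfrac9{10}V\preceq U\preceq V,\qquad\Sigma\succeq0. \label{M}
\end{equation}

If $U$ and $v$ are replaced by $V$ and $a^2-1$, the right side of (\ref{v}) becomes $(a^2)''$. Induction on the order therefore gives
\begin{equation}
0\preceq2\GG U\preceq v\preceq\GG(a^2)''\preceq a^2-1. \label{vb}
\end{equation}
For $l<n$ define
\[
J_{nl}=\int_m^\infty\frac{k\,d\omega}{(s_n^2+4\omega^2)(s_l^2+4\omega^2)}.
\]
Using $k\le\omega$ and (\ref{L}), we find
\begin{equation}
J_{nl}\le\frac1{8s_l^2},\qquad 16s_n^2J_{nl}=4(\LL_n-\LL_l)+16s_l^2J_{nl}\le4(\LL_n-\LL_l)+2. \label{J}
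\end{equation}
Equations (\ref{v}) and (\ref{vb}) give $v-2\GG U\preceq4\GG\big(V\,\GG(a^2)''\big)$. With the first bound in (\ref{J}),
\begin{equation}
0\preceq2Q\preceq(a^2-1)V. \label{Qb}
\end{equation}

Next we claim that
\begin{equation}
w-2\GG\Sigma\succeq-4\GG(Mv)',\qquad w'\succeq-4Mv. \label{wb}
\end{equation}
If the second inequality holds below order $n$, the last term of (\ref{w2}) is nonnegative at order $n$. This gives the first inequality at order $n$. The second then follows, because $\Sigma\succeq0$ and the multipliers of $\partial^2\GG$ lie in $(0,1]$.

Differentiate the first inequality of (\ref{wb}) and integrate it against $2k\,d\omega$. The part $v-2\GG U$ of $v$ contributes at least $-8MQ$, and the part $2\GG U$ is controlled by (\ref{J}). Hence
\begin{equation}
P'\succeq-8MQ-4\big[A(MU)-M\,AU\big]-2MU. \label{Pprime}
\end{equation}
Since $s_n^2>2m^2$, induction in (\ref{E2}) gives $\Phi\succeq0$ and $\D\Phi\succeq I\WW$. Then (\ref{E1}) gives
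\begin{equation}
0\preceq\Phi\preceq AU,\qquad 2Q\preceq AU. \label{Phib}
\end{equation}
Inserting the last inequality into (\ref{Pprime}) yields $P'\succeq-4A(MU)-2MU$. Integration by parts gives the identity
\begin{equation}
IAf=AIf+I(hIf). \label{IA}
\end{equation}
This proves the lower bound in
\begin{equation}
-4AI(MU)-4I\big(hI(MU)\big)-2I(MU)\preceq P\preceq\bar P. \label{Pb}
\end{equation}

For the upper bound, (\ref{wb}) and (\ref{M}) give $w\succeq-4I(Mv)\succeq-\frac25hv$. Therefore $-4Mw-2M'v\preceq0$. Comparing (\ref{w1}) with (\ref{wbar}) by induction gives $w\preceq\bar w$ and $w-2\GG\Sigma\preceq\bar w-2\GG S$. The last series has nonnegative coefficients, so $P\preceq\bar P$. We also note that $\bar w=2h$ at $\omega=0$, and hence $0\preceq\bar w\preceq2h$ for all $\omega$.

\paragraph{Step 3: positivity at all orders.}
We first show that (\ref{hyp}) implies the strictly stronger bound
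\begin{equation}
S\succeq\tfrac17\mu^2a^2h \label{improved}
\end{equation}
through the same order. Put $T_+=\Sigma+4I(MU)$. By (\ref{E3}) and (\ref{Pb}),
\begin{equation}
AT_+\succeq hU+I\WW-4I\big(hI(MU)\big)-2I(MU). \label{Tp}
\end{equation}
By (\ref{M}) and (\ref{elem}), the two subtracted terms together are at most $\frac25I(h^2V)+\frac15I(h'V)\preceq I\WW$. Hence $AT_+\succeq hU$. Also $A(hU)\succeq h\,AU\succeq0$.

On series truncated at a fixed order, $A$ is a triangular matrix. Its diagonal is positive and its other entries are nonpositive. So $e^{-xA}$ has nonnegative entries for $x\ge0$, and $A^{-1}=\int_0^\infty e^{-xA}dx$. If $Af\succeq0$, then $e^{-xA}f$ decreases with $x$. Applying this to $T_+$ and to $hU$ gives
\begin{equation}
e^{-2A}T_+\preceq T_+,\qquad 2e^{-2A}(hU)\preceq A^{-1}(hU)\preceq T_+. \label{semi}
\end{equation}

Consider the matrix $E(x)=e^{-x\LL}e^{x\sigma}$. Because $\LL_n$ increases,
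\[
dE/dx+AE=\big(e^{-x\LL}\sigma-\sigma e^{-x\LL}\big)e^{x\sigma}
\]
has nonpositive entries. Duhamel's formula then gives $e^{-2\LL}(a^2f)\preceq e^{-2A}f$ for $f\succeq0$. A direct computation and (\ref{M}) give
\[
(\partial^2-2m^2)(a^2h)=a^2(\Sigma+6hV)\preceq a^2(T_++7hU).
\]
Apply $e^{-2\LL}$ to this inequality. By (\ref{Lb}), $e^{-2\LL_n}(s_n^2-2m^2)\ge0.98\,e^{-0.12}\mu^2>\frac56\mu^2$. Together with (\ref{semi}) this gives $\frac56\mu^2a^2h\preceq\frac92T_+$. Since $T_+\preceq S+4m^2a^2h$,
\[
S\succeq\Big(\frac5{27}-\frac1{36}\Big)\mu^2a^2h\succeq\frac17\mu^2a^2h,
\]
which is (\ref{improved}).

It remains to establish (\ref{hyp}). For $m=0$, equation (\ref{E3}) reads
\[
\LL S=\sigma S+hV+\bar P+I(\kappa a^2V+\WW).
\]
We have $\sigma_1=1$ and $S_1=\lambda^3$. If $\sigma_j,S_j\ge0$ for $j<n$, the equation gives $\LL_nS_n\ge\kappa s_n\sigma_n$. Also $S_n=s_n^3\sigma_n-2(h^3)_n\le s_n^3\sigma_n$. Hence $\Delta(s_n)\sigma_n\ge0$, so $\sigma_n\ge0$ and then $S_n\ge0$.

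Now fix $n$, and consider the set of $m\in[0,\mu/12]$ for which (\ref{hyp}) holds through order $n$. This set contains $0$ and is closed. On it, the coefficients of $a^2h$ through order $n$ are strictly positive, because $\sigma_1=1$. Since $\mu^2/7>20m^2$ and $\sigma'''\succeq S$, the bound (\ref{improved}) makes all the inequalities (\ref{hyp}) strict. The set is therefore also open, and is the whole interval. Thus (\ref{hyp})--(\ref{Tp}) hold at all orders, and every $\sigma_n$ is positive.

\paragraph{Step 4: convergence until the scale factor diverges.}
In this step and the next, $C$ denotes constants that depend only on $G$, $\mu$ and $m$. We have
\[
\Phi\preceq\LL V,\qquad 2a^2V\preceq(a^2)'',\qquad 4V^2\preceq(a^2)'''',\qquad \LL_n\le Cs_n^2 .
\]
So (\ref{E2}) gives $\D\Phi\preceq C(a^2)'''$. The operator $\D^{-1}$ preserves $\succeq$, and $\D(a^2f)=a^2f'$. Therefore $\Phi\preceq Ca^2(a^2)''\preceq C(a^4)''$. Equations (\ref{E1}) and (\ref{Qb}) now give $\LL U\preceq C(a^4)''$. Since $\sigma''\preceq U+M$,
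\begin{equation}
\sigma_n\le\alpha_n\,(e^{4\sigma})_n,\qquad\alpha_n=C/\LL_n+m^2/s_n^2\downarrow0. \label{maj}
\end{equation}

Let $p_n(z)=\sum_{j\le n}\sigma_jz^j$, so that $(e^{4\sigma})_n=4\sigma_n+(e^{4p_{n-1}})_n$. If $\alpha_N\le1/8$, then (\ref{maj}) implies
\[
p_n(z)\le p_N(z)+2\alpha_Ne^{4p_{n-1}(z)}\qquad(n>N,\ z\ge0).
\]
Suppose the series for $\sigma$ has a finite sum $Y$ at some $z_0\ge0$. Choose $N$ with $2\alpha_Ne^{4(Y+2)}\le1$, and then $z>z_0$ with $p_N(z)\le Y+1$. By induction $p_n(z)\le Y+2$ for all $n$, so the series converges beyond $z_0$. Taking $z_0=0$ shows that the radius of convergence $z_*$ is positive. If $z_*$ is finite, taking $z_0=z_*$ shows that $\sigma\to\infty$ as $z\uparrow z_*$.

By the bounds of Step 2, the series for $v$, $Q$ and $\Phi$ also converge for $|z|<z_*$. Positivity allows us to exchange the sums with the $\omega$-integrals. The sum $v$ is the in-vacuum function, because (\ref{v}) has only one exponentially decaying solution. We have thus obtained an exact emergent solution.

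Finally, $(h'^2-h^4)'=2h'S>0$, so $h'>h^2$. This is the statement $\dot H=(h'-h^2)/a^2>0$. A positive function with $h'>h^2$ cannot exist for all $\eta$, so $z_*=e^{\lambda\eta_*}$ is finite and $a\to\infty$ at $\eta_*$. This proves (i) and (ii).

\paragraph{Step 5: the Big Rip.}
We now evaluate the series at real $\eta<\eta_*$, and take all limits as $\sigma\to\infty$. Since $(V/a^2)'=S/a^2$, the bound (\ref{improved}) gives
\[
\tfrac12\,dH^2/d\sigma+2H^2=V/a^2\ge\mu^2\sigma/7 .
\]
The increasing function $H$ therefore tends to infinity. Define
\[
\ell=\log(H/\mu),\qquad\epsilon=\dot H/H^2>0,\qquad q=S/h^3.
\]
Then $h'=(1+\epsilon)h^2$, and
\begin{equation}
d\ell/d\sigma=\epsilon,\qquad d\epsilon/d\sigma=q-4\epsilon-2\epsilon^2. \label{eps}
\end{equation}

Let $B=hV+I\WW$ and $T_-=\Sigma-2m^2I(a^2U)$. By (\ref{hyp}) and (\ref{elem2}), $\frac45S\preceq T_-\preceq S$. The ratios $q_\pm=T_\pm/h^3$ equal $q+O(H^{-2})$. From (\ref{Phib}), (\ref{elem}) and (\ref{IA}) we get $I(a^2\Phi)\preceq AI(a^2U)+a^2h$. We use this in (\ref{E2}) and (\ref{E3}) to bound $AT_-$, and we use (\ref{Tp}) to bound $AT_+$:
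\begin{equation}
AT_-\le B+\bar P+Ca^2h,\qquad AT_+\ge B-Ca^2h. \label{two}
\end{equation}
Here $a^2h=h^3/H^2=o(h^3)$.

For a nonzero series $f\succeq0$, the numbers $f_nz^n/f$ form a probability distribution. Jensen's inequality, applied to $1/s_n$ and to $s_n$, together with (\ref{Lb}) gives
\begin{equation}
f\log\frac{f}{\mu a\,If}\le Af\le f\Big(\log\frac{f'}{\mu af}+0.06\Big). \label{jensen}
\end{equation}

We next estimate $\bar P$. By (\ref{wbar}) and (\ref{elem}), $4\omega^2\bar w\le2S+4h^2\bar w$. For $\omega\ge2h$ it follows that
\[
\bar w\le\frac{2S}{3\omega^2},\qquad \bar w-2\GG S\le\frac{h^2\bar w}{\omega^2}\le\frac{2h^2S}{3\omega^4}.
\]
These modes contribute at most $S/6$ to $\bar P$. At fixed $\eta$, the function $\bar w$ is a positive combination of products of the factors $(s_j^2+4\omega^2)^{-1}$, so it is log-convex in $\omega^2$. It equals $2h$ at $\omega=0$ and is at most $qh/6$ at $\omega=2h$. Interpolating with $\theta=\omega^2/4h^2$ gives
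\begin{equation}
\bar P\le\frac S6+8h^3\int_0^1\Big(\frac q{12}\Big)^\theta d\theta\le S+8h^3. \label{Pbar}
\end{equation}

Since $h'>h^2$, we have $V\le2h'$ and $B\le4hh'$. Also $IT_-\le IS\le h'$. For $x=T_-/(hh')$, the bounds (\ref{two})--(\ref{Pbar}) give at late times
\[
x(\ell+\log x)\le C+\tfrac54x .
\]
As $\ell\to\infty$, this forces $x\to0$. Because $q\le\frac54x(1+\epsilon)$, equation (\ref{eps}) gives $\epsilon\to0$, and then $q\to0$. The first bound in (\ref{Pbar}) now shows that $\bar P=o(h^3)$. By l'H\^opital's rule,
\begin{equation}
\frac B{h^3}\longrightarrow\beta:=2+\frac13\Big(2-\frac1{15}\Big)=\frac{119}{45}. \label{beta}
\end{equation}

We claim that $q\ell\to\beta$. The upper bound in (\ref{jensen}), applied to $T_+$, gives
\[
\frac{d\log q_+}{d\sigma}=\frac{T_+'}{hT_+}-3(1+\epsilon)\ge\exp\Big(\frac{\beta-o(1)}{q_+}-\ell-0.06\Big)-3-o(1).
\]
Fix $\beta'\in(0,\beta)$. At late times, whenever $q_+\ell\le\beta'$, the right side exceeds $1$. Since $\ell$ increases, $q_+\ell$ reaches $\beta'$ and never falls below it again. Thus $\liminf q\ell\ge\beta$.

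The lower bound in (\ref{jensen}), applied to $T_-$, gives
\[
q_-\Big(\ell+\log\frac{q_-}{1+\epsilon}\Big)\le\beta+o(1).
\]
We already know that $q_-\ge1/\ell$ at late times, so the logarithm is $o(\ell)$. Thus $\limsup q\ell\le\beta$, and the claim follows.

By (\ref{eps}), the function $y=\epsilon\ell$ obeys $dy/d\sigma=q\ell+\epsilon^2-(4+2\epsilon)y$. Hence $y\to\beta/4=119/180$, which is the first relation in (\ref{rip}). The remaining cosmic time is finite:
\[
t_*-t=\int_H^\infty\frac{dH}{\epsilon H^2}\sim\frac{180}{119}\,\frac{\ell}{H}.
\]
This gives $\ell\sim\Lambda$ and the second relation. The third follows from $d\ell^2/d\sigma=2y\to119/90$.

\paragraph{Step 6: uniqueness.}
Let $\sigma$ now be any emergent solution. We may assume $\delta\le\lambda$. Let $\tilde\sigma$ be the series solution with $z=ce^{\lambda\eta}$, $c\in\mathbb R$. We work on a half-line $\eta\le\eta_0$ where $\sigma$ exists and $|z|<z_*$. A hat denotes the difference of a quantity between the two solutions. For $\gamma\ge\delta/2$ put
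\[
\|f\|_\gamma=\|e^{-\gamma\eta}f\|_{L^2(-\infty,\eta_0)},\qquad N_\gamma=\|\hat\sigma''\|_\gamma+\|\hat\Phi\|_\gamma .
\]
Equations (\ref{E1}) and (\ref{E2}) give
\begin{equation}
\hat\Phi-\big[(\partial^2-2m^2)\LL-b\big]\hat\sigma=\hat r_0,\qquad(1-2m^2I^2)\hat\Phi-\kappa\hat\sigma=\hat r_1, \label{diff}
\end{equation}
with the nonlinear terms
\begin{align*}
r_0&=-\sigma U-2Q-\LL(M-2m^2\sigma)-\Theta+b\sigma,\\
r_1&=2I(h\Phi)+I^2\big[2m^2(a^2-1)\Phi+\kappa(a^2V-h')+\WW\big].
\end{align*}

We claim that, if $\eta_0$ is sufficiently negative or $\gamma$ is sufficiently large,
\begin{equation}
\|\hat r_0\|_{\gamma+\delta}+\gamma\|\hat r_1\|_{\gamma+\delta}\le CN_\gamma. \label{lip}
\end{equation}
Here $C$ depends on the two solutions, but not on $\gamma$, and it stays bounded as $\eta_0$ decreases. For all terms except $Q$ this follows from $\|I\|\le1/\gamma$ and $|\LL(s)|\le C|s|$, since each difference comes with a factor $O(e^{\delta\eta})$.

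For $Q$, equation (\ref{v}) gives
\[
\hat v=2\GG\hat U+\GG F,\qquad F=4U\hat v-2I(U'\hat v)+2\hat U\tilde v+2I(\hat U\tilde v'),\qquad\hat Q=\int_m^\infty\GG F\,k\,d\omega .
\]
By (\ref{vb}), $|\tilde v|+|\tilde v'|\le Ce^{\lambda\eta}/(1+\omega^2)$. For $s=\gamma+i\tau$,
\[
|s^2+4\omega^2|^2\ge(\gamma^2+4\omega^2)\big(\gamma^2+(|\tau|-2\omega)^2\big).
\]
Plancherel's theorem therefore gives $\|\GG\|\le\min\big(\gamma^{-2},(2\gamma\omega)^{-1}\big)$ and
\[
\int_0^\infty(\gamma^2+4\omega^2)\|\GG f\|_\gamma^2\,d\omega\le\frac{\pi}{2\gamma}\|f\|_\gamma^2 .
\]
By the Cauchy--Schwarz inequality, $\int_0^\infty\|\GG f\|_\gamma\,d\omega\le C\|f\|_\gamma$. Under either condition on $\eta_0$ or $\gamma$, the terms of $\GG F$ that contain $\hat v$ can be absorbed in the left side of the equation for $\hat v$. Hence $\int\|\hat v\|_\gamma\,d\omega\le C\|\hat U\|_\gamma$. It follows that
\[
\|\hat Q\|_{\gamma+\delta}\le C\int\|F\|_{\gamma+\delta}\,d\omega\le CN_\gamma,
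\]
which proves (\ref{lip}).

As a system for $(\hat\sigma'',\hat\Phi)$, equation (\ref{diff}) has a Laplace symbol with determinant $-\Delta(s)/s^4$. In $\operatorname{Re}s\ge\delta/2$ we have $\LL(s)=\log(s/\mu)+O(1)$. So the inverse symbol is holomorphic there apart from a simple pole at $\lambda$, and is bounded away from that pole.

First take $c=0$, so that $N_{\delta/2}<\infty$. Cut off the unknowns smoothly to the right of $\eta_0$. By causality this changes (\ref{diff}) only for $\eta>\eta_0$. The bound (\ref{lip}) lets us move the Laplace inversion contour to the right, in steps of size at most $\delta$. When the contour crosses $\lambda$, the residue is a solution of the linearized system proportional to $e^{\lambda\eta}$. Choose $c$ so that $\tilde\sigma$ has the same leading term. Then $N_\gamma<\infty$ for some $\gamma>\lambda$.

For this $\gamma$ the inverse of (\ref{diff}) is bounded and retarded, so (\ref{lip}) gives $N_\gamma\le Ce^{\delta\eta_0}N_\gamma$. The two solutions therefore coincide in the remote past. Expansion there means $c>0$, and a translation of time makes $c=1$.

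For any later $\eta_0$, the norm $N_\gamma$ is now finite for every $\gamma$. For large $\gamma$, (\ref{diff}) and (\ref{lip}) give $\|\hat\Phi\|_\gamma\le CN_\gamma/\gamma$ and $\|\hat\sigma''\|_\gamma\le CN_\gamma/\log\gamma$. Hence $N_\gamma=0$, and the proof is complete. \hfill$\blacksquare$

\section{Discussion}

A quantized real scalar field, with no other matter, does support a flat emergent Universe. Once the vacuum and the couplings are fixed, the expanding solution has no free parameter. It leaves the static state as $a-a_E\propto e^{\lambda t}$, and it super-inflates for its whole life. For $m=0$ this holds for every value of the $R^2$ coupling, and the rate is fixed by $\lambda^2\log(\lambda/\mu)=12\pi/G$.

The sequence proposed in \cite{MB}, a static past followed by growing $H$, is thus realized by an exact solution. The law $\dot H=3H^2$ is not. The ratio $\dot H/H^2$ diverges in the emergent epoch and tends to zero at the end, where
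\[
\frac p\rho=-1-\frac{119+o(1)}{270\,\log(H/\mu)} .
\]
The equation of state approaches that of de Sitter space, but too slowly to prevent a Big Rip. For the couplings treated here, the expanding homogeneous branch of the instability of flat space therefore has no de Sitter end state.

The number $119$ has an independent check. For $m=0$ on de Sitter space, $S=\bar P=0$, and the remaining local terms give $16\pi^2a^4(\rho-3p)=-B'=-\frac{119}{15}h^4$. This is $\rho=-119H^4/960\pi^2$, the known value for the massless minimally coupled field \cite{KG}.

The theorem treats the semiclassical equation as exact. The solution is of the runaway type that reduction-of-order prescriptions discard \cite{FW}. Its rate $\lambda$ lies well below the Planck scale only if $\log(\lambda/\mu)$ is large, and its curvature eventually exceeds that scale in any case. Masses above $\mu/12$, non-minimal couplings, slower than exponential emergence and inhomogeneous perturbations are not covered. It would be of particular interest to know whether a heavier field can halt the growth of $H$.

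\end{document}
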